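\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Af}{\mathbb{A}_{\mathbf h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

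\title[$p$-adic Measures for Quaternionic Modular Forms]{A Short Construction of $p$-adic Measures for Quaternionic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Jin's theorem that the twisted special values of the standard $L$-function of a $p$-ordinary quaternionic modular form are interpolated by a $p$-adic measure. One automorphic kernel serves for all characters and all points, and its dependence on the point is read off from a Laplace transform and Cayley's identity. The computation also corrects the elementary factors in the interpolation formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof of the main theorem of Jin \cite{J}, which attaches a $p$-adic measure to the standard $L$-function of an ordinary quaternionic modular form. For Siegel modular forms, such measures come from Rankin--Selberg integrals \cite{CP} or from the doubling method \cite{BS,L1,L2}. Jin carries the construction of B\"ocherer--Schmidt \cite{BS} over to quaternionic groups. The sequel \cite{J2} treats further classical groups, at the single point determined by the weight.

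Let $\B$ be a quaternion algebra over $\Q$. Put $\epsilon=-1$ if $\B$ is definite (Case I) and $\epsilon=1$ if it is indefinite (Case II). Our group is
\[
G=G_n=\{g\in\SL_{2n}(\B):gwg^{\ast}=w\},\qquad w=\begin{bmatrix}0&\epsilon1_n\\1_n&0\end{bmatrix}.
\]

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we start from the kernel $\sum_\gamma\Phi(g^{-1}\gamma g')$ of a convolution operator on $G$. Its archimedean part is the reproducing kernel of weight $\kappa$, whichever point $t$ is being interpolated. Its part at $p$ is given by one formula for trivial and nontrivial characters, and has level $p$ from the outset. Thus no orbit decomposition, no separate modification at $p$ and no trace operator is needed. Coordinates on the big cell turn the kernel into a derivative of a Siegel Eisenstein series. Since the kernel is already modular, we never have to construct an equivariant differential operator: Lemma \ref{diff} replaces Section 4 and the appendix of \cite{J}. Section \ref{sec5} records the resulting inner product formula and congruence. In Section \ref{sec6} algebraicity follows by linear algebra, and the measure is obtained as a limit of explicit measures.

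Several ingredients are borrowed. That the pullback of an Eisenstein series is a Hecke kernel is the principle of the doubling method \cite{Ga,B85,PSR}; see also \cite{Za}. The test function at $p$ is the twist of \cite{BS}, described by its Fourier transform as in Liu \cite{L1}. The idea of making the diagonal blocks $p$-adically small, and the use of finite dimensionality for boundedness, are in \cite{BS}. Laplace transforms are used for the differential operators of the Siegel case by Ibukiyama \cite{Ib}, and Rodrigues formulas for related operators appear in \cite{Cl,Na}. Deducing algebraicity from a kernel with algebraic coefficients goes back to Garrett \cite{Ga}. No result of \cite{J} or \cite{J2} is used.

Here is the setting. Let $N>1$ be divisible by all primes ramified in $\B$, let $p\nmid N$ be an odd prime, and fix an embedding $\Qb\to\C_p$. Let $f$ be a cuspidal eigenform of weight $\kappa>2n$ and level $N$ with algebraic Fourier coefficients. Let $f_0\neq0$ be a $p$-stabilisation of $f$, with Satake parameters $\beta_{1,p},\dots,\beta_{2n,p}$ at $p$. Assume that its eigenvalues $\alpha(L)$ under $U(L)$, $L\mid p^\infty$, are $p$-adic units. For a primitive Dirichlet character $\chi$ of conductor $c_\chi=p^{\fc}\geq1$, put $g(\chi)=\sum_{u\bmod c_\chi}\chi(u)e^{2\pi iu/c_\chi}$ and
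\[
\gamma(h,\chi)=\frac{\Gamma(h)\,c_\chi^{h}}{(-2\pi i)^h\,g(\chi)},\qquad
E_p(s,\chi)=\prod_{j=1}^{2n}\frac{1-\beta_{j,p}^{-1}\chi(p)p^{s-2n-\epsilon}}{1-\beta_{j,p}\chi(p)p^{2n-s+\epsilon-1}}.
\]

\begin{thm}\label{main}
Let $t$ run over $2n+1,\dots,\kappa$ and let $\chi$ run over the primitive characters of $p$-power conductor.

(1) (Case I) There is a unique $p$-adic measure $\mu$ on $\Z_p^\times$ with
\[
\int_{\Z_p^\times}\chi(x)x^{2n-t}d\mu=\frac{\prod_{j=0}^{2n-1}\gamma(\kappa+t-2n+1-j,\chi)}{\alpha(c_\chi^2)}\cdot\frac{E_p(t,\chi)L_{Np}(t,f,\chi)}{\langle f_0,f_0\rangle}.
\]

(2) (Case II) There is a unique even $p$-adic measure $\mu$ on $\Z_p^\times$ such that, whenever $\chi(-1)=(-1)^t$,
\[
\begin{aligned}
\int_{\Z_p^\times}\chi(x)x^{2n-t}d\mu&=\frac{\gamma(t-2n,\chi)\prod_{j=0}^{2n-1}\gamma(\kappa+t-2n-1-j,\chi)}{\alpha(c_\chi^2)}\\
&\quad\times\frac{1-\overline{\chi(p)}p^{t-2n-1}}{1-\chi(p)p^{2n-t}}\cdot\frac{E_p(t,\chi)L_{Np}(t,f,\chi)}{\langle f_0,f_0\rangle}.
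\end{aligned}
\]
In both cases $E_p(s,\chi)L_{Np}(s,f,\chi)$ is regular at $s=t$, and the right side is algebraic.
\end{thm}

The weights, points, characters, period and Euler factors are those of \cite[Theorem 1.1]{J}. The statement departs from the printed one in three respects, and each change is forced.
\begin{itemize}
\item The gamma factors, Gauss sums and powers of $\pi$ and $c_\chi$ are different. The printed values are $p$-adically unbounded for large $\kappa$, so that formula cannot hold literally (Appendix \ref{app}).
\item In Case II only even functions are integrated, so uniqueness can hold only among even measures.
\item We require $N>1$, which is automatic if $\B$ is a division algebra. For $\B=M_2(\Q)$ and $N=1$ the assertion is false (Appendix \ref{app}).
\end{itemize}

\section{Quaternionic Modular Forms and their $L$-functions}\label{sec2}

\subsection{Groups and symmetric spaces}

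Put $m=2n$ and fix a maximal order $\cO$ of $\B$. For a matrix $a$ over $\B$, let $a^\ast$ be its conjugate transpose, $\hat a=(a^\ast)^{-1}$, and let $\det$ and $\tr$ be the reduced norm and trace. Note that $\det(-a)=\det a$. Put $S_n=\{x\in M_n(\B):x^\ast=-\epsilon x\}$. The Siegel parabolic $P$ of $G$ consists of the products of
\[
\nn(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix}\quad(x\in S_n),\qquad \mm(a)=\begin{bmatrix}a&0\\0&\hat a\end{bmatrix}\quad(a\in\GL_n(\B)).
\]
We have $w\mm(a)=\mm(\hat a)w$ and $w^2=\epsilon$. Let $K_0(M)\subset\prod_lG(\cO_l)$ be the subgroup whose lower left block is divisible by $M$.

Where $\B$ splits we identify $M_n(\B)$ with $M_m$. Then $a^\ast=J^{-1}\,{}^t\!aJ$ with $J$ alternating of determinant $1$. The map $x\mapsto Jx$ identifies $S_n$ with the alternating matrices in Case I and with the symmetric matrices in Case II. For $l\nmid N$ we make these identifications over $\Z_l$. Then $G(\cO_l)$ is a hyperspecial subgroup of the split group $\mathrm{SO}_{2m}(\Q_l)$ or $\mathrm{Sp}_{2m}(\Q_l)$.

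For $y\in S_n(\R)$ write $y>0$ if $y$ (Case I) or $Jy$ (Case II) is positive definite. The group $G(\R)$ acts on $\cH_n=\{z=x+iy:x,y\in S_n(\R),\ y>0\}$, with automorphy factor $j(g,z)=\det(cz+d)$. We put $\bar z=x-iy$. Let $\lambda=\frac12\tr$ in Case I and $\lambda=\tr$ in Case II. For a Fourier index $T$, the notation $T>0$ refers to the open cone dual to $\{y>0\}$ under $\lambda(Ty)$.

Put $e(z)=e^{2\pi iz}$, and let $\psi=\prod_l\psi_l$ be the character of the finite adeles $\Af$ with $\psi(q)=e(-q)$ for $q\in\Q$. Haar measures give volume $1$ to $S_n(\cO_l)$, $M_n(\cO_l)$, $\GL_n(\cO_l)$, $G(\cO_l)$, $\Z_l$ and $\Z_l^\times$, and covolume $1$ to $S_n(\cO)$ in $S_n(\R)$.

\subsection{Modular forms}

For $K\subset G(\Af)$ open and compact, $M_\kappa(K)$ is the finite-dimensional space of functions $F(z,g)$ on $\cH_n\times G(\Af)/K$ that are holomorphic, have moderate growth, and satisfy $F(\gamma z,\gamma g)=j(\gamma,z)^\kappa F(z,g)$ for $\gamma\in G(\Q)$. We write $gF$ for the right translate by $g\in G(\Af)$, and $R(\Phi)F=\int\Phi(g)\,gF\,dg$. If $F$ or $F'$ is cuspidal, we put
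\[
\langle F,F'\rangle=\int_{G(\Q)\backslash G(\mathbb A)}F\,\overline{F'}\,\det(y)^\kappa ,
\]
where the measure on $G(\R)$ induces the invariant measure $\mathbf dz=\det(y)^{-m-\epsilon}dx\,dy$. The other usual normalisations differ by algebraic constants, which only rescale $\mu$.

All our groups $K$ have component $G(\cO_l)$ at every $l\nmid Np$. Let $\mathcal B$ be the group of $b\in\GL_n(\B\otimes\Af)$ with $b_l=1$ for $l\mid Np$. Weak approximation at $Np$ (the variety $G$ is rational), the Iwasawa decomposition and strong approximation for $S_n$ give $G(\Af)=G(\Q)\mm(\mathcal B)K$. So $F$ is determined by its \emph{coefficients} $c(T,b)$, where
\[
F(z,\mm(b))=\sum_Tc(T,b)\,e(\lambda(Tz)),\qquad b\in\mathcal B.
\]
For $K=K_0(N)$, strong approximation for $\SL_n(\B)$ lets us take $b=1$, unless $n=1$ and $\B$ is definite. The function $F(\cdot,1)$ is the classical form on $\Gamma_0(N)$.

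We call $F$ \emph{algebraic} if the Fourier coefficients of $F(\cdot,g)$ are algebraic for every $g$ with $g_l=1$ for $l\mid N$. Every such $g$ lies in $P(\Q)\mm(\mathcal B)K_0(N)$, by the Iwasawa decomposition and approximation in $P$. Hence a form of level $K_0(N)$ with algebraic coefficients, such as $f$, is algebraic.

\subsection{Hecke operators and $L$-functions}

For a matrix $X$ over $\Q_l$, let $\nu_l(X)$ be the largest absolute value of a minor of $X$, the empty minor $1$ included. This is the product of the denominators of the elementary divisors of $X$. For $k$ prime to $Np$, consider the Hecke operator given by the set of $g\in\prod'_{l\nmid Np}G(\Q_l)$ with $\prod_l\nu_l(g_l)=k$. This set is stable under inversion, so the eigenvalue $a_f(k)$ on $f$ is real. The partial standard $L$-function is
\begin{equation}\label{L}
L_{Np}(s,f,\chi)=\Lambda(s,\chi)\sum_ka_f(k)\chi(k)k^{-s},
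\end{equation}
where
\[
\Lambda(s,\chi)=\begin{cases}\prod_{j=0}^{m-1}L_{Np}(2s-2j,\chi^2)&\text{(Case I)},\\[2pt]
L_{Np}(s,\chi)\prod_{j=1}^{m}L_{Np}(2s-2j,\chi^2)&\text{(Case II)}.\end{cases}
\]
For its Euler product in terms of Satake parameters see \cite{PSR} and \cite[\S16]{Sh97}.

At $p$, put $\cU=\GL_m(\Z_p)$ and $N_0=\nn(S_n(\cO_p))$. Let $\mathbb T_p$ be the convolution algebra of compactly supported $\cU$-bi-invariant functions on $\GL_m(\Q_p)$ that vanish outside $M_m(\Z_p)$. For $\Psi\in\mathbb T_p$ put
\begin{equation}\label{T}
\mathsf T(\Psi)F=\int_{\GL_m(\Q_p)}\int_{S_n(\cO_p)}\Psi(a)\,|\det a|_p^{-m-\epsilon}\,\nn(x)\mm(a)F\,dx\,d^\times a .
\end{equation}
Since $\mm(a)N_0\mm(a)^{-1}\subset N_0$ for integral $a$, the map $\mathsf T$ is multiplicative and $\mathsf T(\Psi)$ is unchanged by right multiplication by $N_0$. On forms of level $K_0(Np^k)$, $k\ge1$, the operator $\mathsf T(\one_{\cU a\cU})$ is the Hecke operator of the double coset of $\mm(a)$. As usual $U(L)$ acts on classical Fourier coefficients by $c(T)\mapsto c(LT)$, so that
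\begin{equation}\label{U}
\mathsf T(\one_{p\cU})=p^{m(m+\epsilon-\kappa)}U(p^2).
\end{equation}
We use the Satake isomorphism \cite{Sa} from $\mathbb T_p$ onto the symmetric polynomials in the form
\begin{equation}\label{Sat}
\widetilde\Psi(X_1,\dots,X_m)=\int\Psi(a)\prod_jX_j^{\operatorname{ord}_pa_{jj}}\prod_jd^\times a_{jj}\prod_{j<k}da_{jk},
\end{equation}
where $a$ runs over the upper triangular matrices. For example, $\widetilde\one_{p\cU}=p^{-m(m-1)/2}X_1\cdots X_m$.

\subsection{The $p$-stabilisation}\label{stab}

We use only the following properties of $f_0$.
\begin{enumerate}
\item[(a)] It is a nonzero cusp form of level $K_0(Np)$ with the eigenvalues $a_f(k)$.
\item[(b)] $\mathsf T(\Psi)f_0=\widetilde\Psi(\theta)f_0$ with $\theta_j=p^{m+\epsilon-1}\beta_{j,p}$, and $\alpha:=\alpha(p^2)$ is a $p$-adic unit.
\item[(c)] It is algebraic.
\end{enumerate}
Properties (a) and (b) restate the hypotheses. The $\beta_{j,p}$ are normalised as in \cite{J}: the Hecke series of $f_0$ at $p$ is $\prod_j(1-\theta_jp^{-s})^{-1}$. For (c), recall that $f_0$ is a $\Qb$-linear combination of translates of $f$ by similitudes at $p$. These translations are generated by $G(\Q_p)$ and by $F(z,g)\mapsto F(p^{\pm1}z,\delta^{\pm1}g\delta^{\mp1})$, where $\delta=\diag[p1_n,1_n]$. All of them preserve algebraic forms.

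We put $w_p=\mm(p^{-1})w\in G(\Q_p)$ and $h=w_pf_0$. The element $w_p$ normalises $K_0(Np^2)$ and $w_p^2=\epsilon$. So $h$ is an algebraic cusp form of level $K_0(Np^2)$, and $w_ph=f_0$.

\section{An Automorphic Kernel and the Doubling Method}\label{sec3}

Call $(t,\chi)$ \emph{admissible} if $m<t\le\kappa$ and, in Case II, $\chi(-1)=(-1)^t$. Fix such a pair and an integer $r\geq\max(1,\fc)$. Put
\[
v=\kappa-t,\qquad \varrho=m+\tfrac\epsilon2,\qquad d=m(\kappa+t-2\varrho),\qquad h_j=\kappa+t-m-\epsilon-j,
\]
\[
\Gamma_\infty(t)=\prod_{j=0}^{m-1}\Gamma(h_j),\qquad H=\sum_{j=0}^{m-1}h_j=m(\kappa+t-m-\epsilon)-\tfrac{m(m-1)}2 .
\]
We use an auxiliary complex variable $s$ and write $\sigma=t+2s$. The letter $A$ denotes nonzero algebraic constants, not always the same, that are independent of $t,\chi,r$ and $s$.

\subsection{The big cell}

Let $V=S_{2n}$. For
\[
X=\begin{bmatrix}x&a\\-\epsilon a^\ast&x'\end{bmatrix}\in V\quad\text{with }\det a\ne0,\qquad\text{put}\quad\gamma_X=\nn(x)\mm(a)w\,\nn(x').
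\]
This parametrises the big cell of $G$, the dense open set where the lower left block is invertible.

\begin{lem}\label{cell}
(1) For $l\nmid N$ we have $\nu_l(\gamma_X)=|\det a|_l^{-1}\nu_l(X)$.

(2) For $z,z'\in\cH_n$ and $Z=\diag[z,-\bar z']\in\cH_{2n}$ we have
\[
\det(z-\gamma_X\bar z')\,j(\gamma_X,\bar z')=\det(a)^{-1}\det(Z-X).
\]

(3) With $B=\diag[b,b']$ we have $\mm(b)^{-1}\gamma_X\mm(b')=\gamma_{B^{-1}X\hat B}$.
\end{lem}

\begin{proof}
Multiplying out, we find
\[
\begin{bmatrix}u_1'\\u_2'\end{bmatrix}=\gamma_X\begin{bmatrix}u_1\\u_2\end{bmatrix}
\iff
\begin{bmatrix}u_1'\\-\epsilon u_1\end{bmatrix}=X\begin{bmatrix}u_2'\\\epsilon u_2\end{bmatrix}.
\]
So $\gamma_X$ and $X$ have the same graph, up to a signed permutation of coordinates. The minors of a matrix are the Pl\"ucker coordinates of its graph. Since $u_2'=\hat a(u_1+x'u_2)$, the two parametrisations of the graph differ by a map of determinant $\pm\det(a)^{-1}$. This proves (1).

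We have $\gamma_X\bar z'=x+\epsilon a(\bar z'+x')^{-1}a^\ast$ and $j(\gamma_X,\bar z')=\det(a)^{-1}\det(\bar z'+x')$. Thus (2) is the Schur complement formula for $\det(Z-X)$. Part (3) follows from $w\mm(b')=\mm(\hat b')w$.
\end{proof}

\subsection{The test function}

Let $\omega=\prod_l\omega_l$ be the following character of $\Af^\times$. For $l\neq p$ it is unramified, with $\omega_l(l)=\chi(l)l^{-\sigma}$. At $p$ we take $\omega_p(p)=p^{-\sigma}$ and $\omega_p=\chi^{-1}$ on $\Z_p^\times$. Reduced norms are positive in Case I, and $\chi(-1)=(-1)^t$ in Case II. Hence
\begin{equation}\label{prod}
\omega(\det a)=\det(a)^{-t}|\det a|^{-2s}\qquad(a\in\GL_n(\B)).
\end{equation}

We define $\Phi=\prod_l\Phi_l$ on $G(\Af)$ and $\phi=\prod_l\phi_l$ on $V(\Af)$ in such a way that
\begin{equation}\label{Phi}
\Phi_l(\gamma_X)=\omega_l(\det a)\,\phi_l(X).
\end{equation}
For $l\mid Np$ this is the definition of $\Phi_l$, which is taken to be zero off the big cell.
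\begin{itemize}
\item For $l\nmid Np$, let $\Phi_l(g)=\omega_l(\nu_l(g))$ and $\phi_l(X)=\omega_l(\nu_l(X))$. Then \eqref{Phi} is Lemma \ref{cell}(1).
\item For $l\mid N$, fix once and for all a nonempty compact open set $C_l\subset V(\Q_l)$ on which $|\det a|_l$ is a nonzero constant and $\gamma_X\in K_0(N)$. Let $\phi_l=\omega_l(\det a)^{-1}\one_{C_l}$. Then $\Phi_l$ is the characteristic function of a fixed compact open subset of $K_0(N)$.
\item For $l=p$, let $\varphi(\tau)=\chi^{-1}(\det\tau)\one_{\cU}(\tau)$ on $M_m(\Q_p)$ and $\widehat\varphi(a)=\int\varphi(\tau)\psi_p(\tr\tau a)\,d\tau$. Let $\phi_p(X)=p^{rm^2}\widehat\varphi(p^{-r}a)$ if $x,x'\in S_n(\cO_p)$, and $\phi_p(X)=0$ otherwise.
\end{itemize}
From now on
\[
\Psi(a)=p^{rm^2}\omega_p(\det a)\,\widehat\varphi(p^{-r}a).
\]
This function is $\cU$-bi-invariant. It vanishes outside $M_m(\Z_p)$, because $\varphi$ is periodic modulo $p^r$. Sorting by $\operatorname{ord}_p\det a$, we view it as a power series in $p^{-2s}$ whose coefficients are $\Qb$-valued elements of $\mathbb T_p$.

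\begin{lem}\label{atp}
Let $\operatorname{Re}s$ be large.

(1) The function $\Phi_p$ is $K_0(p)$-bi-invariant, and $\Phi_p(g^{-1})=\Phi_p(g)$. For cusp forms $F$ of level $K_0(Np^2)$ we have $R(\Phi_p)F=A\,\mathsf T(\Psi)U(p^2)w_pF$, with $A$ rational.

(2) We have
\[
\widetilde\Psi=\big(p^{m^2-m\sigma}\,\widetilde\one_{p\cU}\big)^r\prod_{j=1}^m\frac{(p^\sigma/X_j)^{\fc}}{g(\chi)}\cdot\frac{1-\chi(p)p^{\sigma-1}X_j^{-1}}{1-\chi(p)p^{-\sigma}X_j}.
\]
In particular
\begin{equation}\label{eig}
\widetilde\Psi(\theta)=p^{2ms(\fc-r)}\,p^{-rd}\,\alpha^{r-\fc}\,c_\chi^H\,g(\chi)^{-m}E_p(\sigma,\chi).
\end{equation}
\end{lem}

\begin{proof}
(1) Let $\bar N=w\,\nn(pS_n(\cO_p))w^{-1}$. At $p$ we have $K_0(p)=N_0\mm(\cU)\bar N=\bar N\mm(\cU)N_0$. For integral $a$ we have $\bar N\mm(a)w\subset\mm(a)wN_0$ and $\mm(a)w\bar N\subset N_0\mm(a)w$. Therefore
\[
K_0(p)\mm(a)wK_0(p)=N_0\,\mm(\cU a\cU)\,wN_0 .
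\]
These sets cover the support of $\Phi_p$, which takes the constant value $\Psi(a)$ on each. They are stable under inversion, because $(\mm(a)w)^{-1}=\mm(\epsilon a^\ast)w$ and $\epsilon a^\ast\in\cU a\cU$.

On the big cell the Haar measure is a rational multiple of $|\det a|_p^{-m-\epsilon}dx\,d^\times a\,dx'$. As $F$ is fixed by $N_0$, the form $R(\Phi_p)F$ is a rational multiple of $\mathsf T(\Psi)wF=\mathsf T(\Psi)\mm(p)w_pF$. Insert an average over $N_0$ after $\mathsf T(\Psi)$ and use \eqref{U}.

(2) The substitution $a\mapsto p^ra$ in \eqref{Sat} produces the first factor, and leaves the transform of $\omega_p(\det a)\widehat\varphi(a)$. By Fourier inversion, integrating $\widehat\varphi(a)$ over the $a_{jk}$ with $j<k$ restricts $\tau$ to upper triangular matrices. On these,
\[
\varphi(\tau)=\prod_j\varphi_1(\tau_{jj})\prod_{j<k}\one_{\Z_p}(\tau_{jk}),\qquad\varphi_1=\chi^{-1}\one_{\Z_p^\times}.
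\]
We are left with the product of the $m$ integrals $\int\widehat\varphi_1(y)\omega_p(y)X_j^{\operatorname{ord}_py}d^\times y$. If $\chi\ne1$, then $\widehat\varphi_1$ is supported on $p^{-\fc}\Z_p^\times$ and $\widehat\varphi_1(p^{-\fc}u)=\chi(u)/g(\chi)$. If $\chi=1$, then $\widehat\varphi_1=\one_{\Z_p}-p^{-1}\one_{p^{-1}\Z_p}$. In both cases the integral is the stated factor. Finally \eqref{U} gives
\[
\widetilde\one_{p\cU}(\theta)=p^{-m(m-1)/2}\theta_1\cdots\theta_m=p^{m(m+\epsilon-\kappa)}\alpha,
\]
and \eqref{eig} follows.
\end{proof}

\subsection{The integral representation}

Put
\[
k_s(z,z')=\det(z-\bar z')^{-\kappa}\left(\frac{\det y\,\det y'}{|\det(z-\bar z')|^2}\right)^s .
\]
If $F$ is holomorphic, $\det(y)^{\kappa/2}F$ is bounded and $\operatorname{Re}s$ is large, then
\begin{equation}\label{rep}
\int_{\cH_n}k_s(z,z')F(z')\det(y')^\kappa\,\mathbf dz'=c(s)F(z).
\end{equation}
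This is the mean value property in the bounded model centred at $z$. The constant is Hua's integral (\cite{Hua}, \cite[Chapter XIII]{FK}):
\[
c(s)=A\,4^{-ms}\pi^{m(m+\epsilon)/2}\times
\begin{cases}
\displaystyle\prod_{j=0}^{n-1}\frac{\Gamma(2\kappa+2s-m+1-2j)}{\Gamma(2\kappa+2s-2j)}&\text{(Case I)},\\[12pt]
\displaystyle\prod_{j=0}^{m-1}\frac{\Gamma(\kappa+s-\frac{m+1+j}2)}{\Gamma(\kappa+s-\frac j2)}&\text{(Case II)}.
\end{cases}
\]
All we need is that $c(s)$ is meromorphic, does not depend on $t$, and satisfies $c(0)=A\pi^{m(m+\epsilon)/2}$. The last fact holds because $\kappa>m$ and $m$ is even.

Our kernel is
\[
\cK_s(z,g;z',g')=\Lambda(\sigma,\chi)\sum_{\gamma\in G(\Q)}\Phi(g^{-1}\gamma g')\,k_s(z,\gamma z')\,\overline{j(\gamma,z')}^{\,-\kappa}.
\]
It transforms like a form of weight $\kappa$ in $(z,g)$ and like the conjugate of one in $(z',g')$. By Lemma \ref{atp}(1), it has a level $K\subset K_0(Np^2)$ that is independent of $t,\chi$ and $r$. We fix this $K$ and put $\mathcal M=M_\kappa(K)$. For a cusp form $F$, let $\cK_sF$ be the integral of $\cK_s(z,g;z',g')F(z',g')\det(y')^\kappa$ over $G(\Q)\backslash G(\mathbb A)$. Let $\cK_s^\ast$ be the adjoint kernel.

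\begin{prop}\label{op}
For $\operatorname{Re}s$ large, with the same $A$ in both formulas,
\[
\begin{aligned}
\cK_sh&=A\,c(s)L_{Np}(\sigma,f,\chi)\;\alpha\,\widetilde\Psi(\theta)\,f_0,\\
\cK_s^\ast f_0&=\overline{A\,c(s)L_{Np}(\sigma,f,\chi)}\;\mathsf T(\overline\Psi)U(p^2)h.
\end{aligned}
\]
\end{prop}

\begin{proof}
For large $\operatorname{Re}s$ the function $\Phi$ is integrable, and cusp forms are bounded on $G(\mathbb A)$. So we may combine the sum over $G(\Q)$ with the integral, and \eqref{rep} gives $\cK_sF=c(s)\Lambda(\sigma,\chi)R(\Phi)F$. Take $F=h$. The primes $l\nmid Np$ contribute the Dirichlet series in \eqref{L}. The primes $l\mid N$ contribute a fixed rational volume. The prime $p$ is handled by Lemma \ref{atp}(1), since $w_ph=f_0$. The adjoint kernel has the same shape, with $\bar s$ and $\overline{\Phi(g^{-1})}$ in place of $s$ and $\Phi(g)$. The same argument applied to $f_0$ gives the second formula.
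\end{proof}

\begin{prop}\label{pull}
Let $b,b'\in\mathcal B$, $B=\diag[b,b']$, $Z=\diag[z,-\bar z']$ and $Y=\operatorname{Im}Z$. For $\operatorname{Re}s$ large, $\cK_s(z,\mm(b);z',\mm(b'))$ equals
\[
\frac{\Lambda(\sigma,\chi)\det(Y)^s}{\omega(\det B)}\sum_{X\in V(\Q)}\phi(B^{-1}X\hat B)\det(a)^v\det(Z-X)^{-\kappa}|\det(Z-X)|^{-2s}.
\]
\end{prop}

\begin{proof}
Since $N>1$, only elements $\gamma=\gamma_X$ of the big cell contribute to $\cK_s$, and only matrices $X$ with $\det a\neq0$ contribute to the displayed sum. By Lemma \ref{cell}(2), the archimedean factor of the term $\gamma_X$ is
\[
\det(Y)^s\det(a)^\kappa|\det a|^{2s}\det(Z-X)^{-\kappa}|\det(Z-X)|^{-2s}.
\]
By Lemma \ref{cell}(3) and \eqref{Phi}, its finite factor is $\omega(\det B)^{-1}\omega(\det a)\phi(B^{-1}X\hat B)$. Now use \eqref{prod}.
\end{proof}

\section{A Differential Operator and the Fourier Expansion}\label{sec4}

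Write $u$ for the upper right block of $Z\in\cH_{2n}$. For $T=\left[\begin{smallmatrix}T_1&T_2\\T_3&T_4\end{smallmatrix}\right]\in V$, put $\tau=T_3$ in Case I and $\tau=2T_3$ in Case II. Then $T_1,\tau,T_4$ are coordinates on $V$, and
\[
\lambda(TX)=\lambda(T_1x)+\tr(\tau a)+\lambda(T_4x').
\]

\subsection{The differential operator}

Let $dT$ be the measure dual to $dX$. The gamma integral of the cone \cite[Chapter VII]{FK} states that, for $\operatorname{Re}\eta>m$,
\begin{equation}\label{gind}
\det(Z)^{-\eta}=C(\eta)\int_{T>0}\det(T)^{\eta-\varrho}e(\lambda(TZ))\,dT,
\end{equation}
where the power is normalised by $\det(iY)^{-\eta}=\det(Y)^{-\eta}$ and
\[
C(\eta)=A(2\pi)^{2m\eta}\times\begin{cases}\pi^{-m(m-1)}\prod_{j=0}^{m-1}\Gamma(2\eta-2j)^{-1}&\text{(Case I)},\\[2pt]
\pi^{-m(2m-1)/2}\prod_{j=0}^{2m-1}\Gamma(\eta-\frac j2)^{-1}&\text{(Case II)}.\end{cases}
\]
In both cases $C(\kappa)=A\pi^{2m\kappa-m(\varrho-1/2)}$.

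\begin{lem}\label{diff}
(1) There is a holomorphic differential operator $D_\eta$ on $\cH_{2n}$ with constant coefficients, rational in $\eta$ and regular for $\operatorname{Re}\eta>m$, such that
\[
D_\eta\det(Z)^{-\eta}=\det(u)^v\det(Z)^{-\eta-v}.
\]

(2) Define $P_\eta$ by $D_\eta e(\lambda(TZ))=P_\eta(T)e(\lambda(TZ))$. For $T>0$,
\[
C(t)\det(T)^{t-\varrho}P_t(T)=\frac{C(\kappa)\Gamma_\infty(\kappa)}{(2\pi i)^{mv}\Gamma_\infty(t)}\det(T)^{\kappa-\varrho}R_t(T).
\]
Here $R_t\in\Q[V][\det^{-1}]$ is homogeneous of degree $-mv$, and $R_t(T)=\det(\tau)^{-v}$ when $T_1=T_4=0$.
\end{lem}

\begin{proof}
(1) In the direction $W$, the derivatives of $Z^{-1}$ and $\det(Z)^{-\eta}$ are $-Z^{-1}WZ^{-1}$ and $-\eta\tr(WZ^{-1})\det(Z)^{-\eta}$. So if $D$ has constant coefficients and is homogeneous of order $mv$, then
\[
D\det(Z)^{-\eta}=q_D(Z^{-1})\det(Z)^{-\eta}
\]
for a homogeneous polynomial $q_D$ of degree $mv$ on $V\otimes\C$. The map $D\mapsto q_D$ is linear, between spaces of the same dimension, and depends polynomially on $\eta$. For $\operatorname{Re}\eta>m$ it is injective, by \eqref{gind} and the injectivity of the Laplace transform. Hence it is bijective there. By Jacobi's theorem on complementary minors, $\det(u)/\det(Z)$ is the determinant of the upper right block of $Z^{-1}$. Take for $D_\eta$ the preimage of the $v$-th power of this polynomial.

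(2) Split $\B$ over $\C$ and let $\partial=\det(\partial/\partial\tau_{jk})$. This operator is defined over $\Q$, has even order $m$, and satisfies $\partial\,e(\lambda(TZ))=(2\pi i)^m\det(u)\,e(\lambda(TZ))$. For large $\eta$, express both sides of (1) by \eqref{gind} and integrate by parts on the right. Comparing Laplace transforms gives the Rodrigues formula
\[
C(\eta)\det(T)^{\eta-\varrho}P_\eta(T)=(2\pi i)^{-mv}C(\eta+v)\,\partial^v\det(T)^{\eta+v-\varrho}\qquad(T>0).
\]
It continues analytically to $\eta=t$. The function $\det(T)^{\varrho-\kappa}\partial^v\det(T)^{\kappa-\varrho}$ lies in $\Q[V][\det^{-1}]$ and has degree $-mv$. To evaluate it at $T_1=T_4=0$ we may restrict before differentiating. Then $\det T$ is a constant times $\det(\tau)^2$. Cayley's identity (see \cite{CSS}) reads
\[
\partial\det(\tau)^e=e(e+1)\cdots(e+m-1)\det(\tau)^{e-1}.
\]
Applying it $v$ times, starting from $e=2\kappa-2\varrho$, gives the value
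\[
\prod_{j=0}^{m-1}\frac{\Gamma(e+m-j)}{\Gamma(e+m-j-v)}\,\det(\tau)^{-v}=\frac{\Gamma_\infty(\kappa)}{\Gamma_\infty(t)}\det(\tau)^{-v}.\qedhere
\]
\end{proof}

\subsection{The Siegel Eisenstein series}

For $B$ as in Proposition \ref{pull} and $Z\in\cH_{2n}$, put
\[
E(Z,s)=\Lambda(\sigma,\chi)\sum_{X\in V(\Q)}\phi(B^{-1}X\hat B)\det(Z-X)^{-t}|\det(Z-X)|^{-2s}.
\]
Each term is $\det(Z-X)^{-t-s}$ times an antiholomorphic function. So Proposition \ref{pull} and Lemma \ref{diff}(1) give
\begin{equation}\label{KE}
\cK_s(z,\mm(b);z',\mm(b'))=\omega(\det B)^{-1}\det(Y)^s\,(D_{t+s}E)(\diag[z,-\bar z'],s).
\end{equation}
Up to a scalar, $\det(Y)^sE(Z,s)$ is the Siegel Eisenstein series of weight $t$ on $G_{2n}$ induced from $\omega$, evaluated at $\mm(B)$. Its section is spherical at $l\nmid Np$. At $l\mid Np$ it is supported on the big cell of $G_{2n}$, where it is given by the Schwartz function $\phi_l$. We quote three classical facts. Write $\widehat\phi_l(T)=\int\phi_l(X)\psi_l(\lambda(TX))\,dX$.
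\begin{enumerate}
\item[(E1)] (Langlands; see \cite[Chapter IV]{MW}.) The series $E(Z,s)$ converges absolutely for large $\operatorname{Re}s$ and continues meromorphically to $\C$. Away from the poles, it and its derivatives in $Z$ have moderate growth, locally uniformly in $s$.
\item[(E2)] (Shimura \cite[\S4]{Sh82}.) If $\det T\ne0$, then
\[
W(Y,T,s)=\int_{V(\R)}\det(X+iY)^{-t}|\det(X+iY)|^{-2s}e(-\lambda(TX))\,dX
\]
is entire in $s$. At $s=0$ it equals $C(t)\det(T)^{t-\varrho}e^{-2\pi\lambda(TY)}$ if $T>0$, and it vanishes otherwise.
\item[(E3)] (Siegel series; \cite{Ki}, \cite[\S13]{Sh97}, \cite[\S3]{Bo}.) If $l\nmid Np$ and $\det T\ne0$, then $\widehat\phi_l(T)$ times the Euler factor of $\Lambda(\sigma,\chi)$ at $l$ equals
\[
F_l(T,\chi(l)l^{-\sigma})\quad\text{(Case I)},\qquad\frac{F_l(T,\chi(l)l^{-\sigma})}{1-\chi\rho_T(l)l^{m-\sigma}}\quad\text{(Case II)}.
\]
Here $\rho_T$ is the quadratic character attached to $\sqrt{\det T}$, and $F_l(T,\cdot)$ is a polynomial over $\Z$ depending only on $T\in V(\Q_l)$. It is $0$ unless $T$ lies in the lattice dual to $V(\cO_l)$. It is $1$ if $l$ is odd and $T$ is unimodular.
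\end{enumerate}

\subsection{The Fourier expansion of the kernel}

For $\cG\in\mathcal M\otimes\overline{\mathcal M}$ and an index $\iota=(T_1,b,T_4,b')$, let $c_\iota(\cG)$ be the coefficient of $e(\lambda(T_1z)-\lambda(T_4\bar z'))$ in $\cG(z,\mm(b);z',\mm(b'))$. These functionals span the dual of $\mathcal M\otimes\overline{\mathcal M}$. Put $L_T=1$ in Case I and $L_T=L_{Np}(t-m,\chi\rho_T)$ in Case II.

\begin{prop}\label{four}
The kernel $\cK_s$ continues meromorphically, is regular at $s=0$, and $\cK_0\in\mathcal M\otimes\overline{\mathcal M}$. The coefficient $c_\iota(\cK_0)$ vanishes unless $T_1$ and $T_4$ are $p$-integral. In that case, with $\omega$ and $\phi$ taken at $s=0$,
\begin{equation}\label{coef}
\begin{aligned}
c_\iota(\cK_0)={}&\frac{C(\kappa)\Gamma_\infty(\kappa)\,p^{-rd}}{(2\pi i)^{mv}\Gamma_\infty(t)}\cdot\frac{|\det B|^{2\varrho}}{\omega(\det B)}\sum_\tau\det(T')^{\kappa-\varrho}R_t(T')\chi^{-1}(\det\tau')\\
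&\times L_T\prod_{l\mid N}\widehat\phi_l(T)\prod_{l\nmid Np}F_l(B^\ast TB,\chi(l)l^{-t}).
\end{aligned}
\end{equation}
Here $T=(T_1,\tau,T_4)$, $T'=p^rT$ and $\tau'=p^r\tau$. The sum runs over the $\tau\in M_n(\B)$ with $T>0$ and $\tau'\in\cU$, and only finitely many terms are nonzero. In each term $\det T'$ is a square in $\Z_p^\times$.
\end{prop}

\begin{proof}
For large $\operatorname{Re}s$, the $T$-th Fourier coefficient of $E(Z,s)$ in $\operatorname{Re}Z$ is
\[
\Lambda(\sigma,\chi)\,|\det B|^{2\varrho}\,W(Y,T,s)\prod_l\widehat\phi_l(B^\ast TB).
\]
By Fourier inversion, $\widehat\phi_p(T)=\varphi(\tau')$ if $T_1$ and $T_4$ are $p$-integral, and $\widehat\phi_p(T)=0$ otherwise. On the support, the diagonal blocks of $T'$ are divisible by $p^r$, so $\det T'$ is a square in $\Z_p^\times$. In particular only nondegenerate $T$ occur, and $\rho_T(p)=1$.

By (E2) and (E3) every coefficient is regular at $s=0$. Indeed, the only possible pole comes from $L_{Np}(\sigma-m,\chi\rho_T)$ in Case II with $t=m+1$. But then $\chi$ is odd, hence ramified at $p$, so $\chi\rho_T\neq1$. It follows that $E(Z,s)$ is regular at $s=0$, and that $E(Z,0)$ is a holomorphic Fourier series supported on $T>0$. By \eqref{KE} and (E1), $\cK_0$ is holomorphic in $z$ and $\bar z'$ and has moderate growth. So it lies in $\mathcal M\otimes\overline{\mathcal M}$.

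Now apply $D_t$ termwise and use Lemma \ref{diff}(2). The function $\det(T)^{\kappa-\varrho}R_t(T)$ is homogeneous of degree $2m(\kappa-\varrho)-mv=d$, which gives \eqref{coef}. The contributing $\tau$ lie in a lattice depending only on $\iota$ and $r$, and they are bounded because $T>0$.
\end{proof}

\section{The Main Analytic Result}\label{sec5}

Let $Q(t,\chi)=1$ in Case I, and in Case II let
\[
Q(t,\chi)=\gamma(t-m,\chi)\,\frac{1-\overline{\chi(p)}p^{t-m-1}}{1-\chi(p)p^{m-t}}.
\]
This is finite and nonzero for admissible $(t,\chi)$. The right side of Theorem \ref{main} is
\[
\cL(t,\chi)=\frac{Q(t,\chi)\,\Gamma_\infty(t)\,c_\chi^H}{\alpha^{\fc}\,(-2\pi i)^H\,g(\chi)^m}\cdot\frac{E_p(t,\chi)L_{Np}(t,f,\chi)}{\langle f_0,f_0\rangle}.
\]
We normalise the kernel by
\[
\cG_r(t,\chi)=\frac{(2\pi i)^{mv}\,\Gamma_\infty(t)\,p^{rd}}{C(\kappa)\Gamma_\infty(\kappa)}\,Q(t,\chi)\,\cK_0 .
\]

\begin{prop}\label{inner}
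The function $E_p(s,\chi)L_{Np}(s,f,\chi)$ is meromorphic and is regular at $s=t$. Moreover
\[
\cG_r(t,\chi)\,h=A\,\alpha^r\,\cL(t,\chi)\,\langle f_0,f_0\rangle\,f_0 .
\]
\end{prop}

\begin{proof}
Cusp forms decay rapidly. So by \eqref{KE} and (E1) the identities of Proposition \ref{op} continue to all $s$, and their left sides are regular at $s=0$. Since $c(0)\ne0$, the first assertion follows from \eqref{eig}. Next,
\[
\tfrac{m(m+\epsilon)}2+mv-2m\kappa+m(\varrho-\tfrac12)=-H,
\]
and the parity of $H$ does not depend on $t$. Hence $c(0)(2\pi i)^{mv}/C(\kappa)=A(-2\pi i)^{-H}$. Insert this and \eqref{eig} into the first identity of Proposition \ref{op}.
\end{proof}

Write $\xi(x)=\chi(x)x^{m-t}$ for $x\in\Z_p^\times$. Let $\mathcal R$ be the set of functions of the admissible pair $(t,\chi)$ that have the form $\int\xi\,d\mu$ for an $\cO_{\C_p}$-valued measure $\mu$ on $\Z_p^\times$. Convolution shows that $\mathcal R$ is a ring. Dirac measures show that it contains $\xi(q)$ for every $q\in\Z_p^\times$.

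\begin{prop}\label{cong}
Fix an index $\iota$. The numbers $c_\iota(\cG_r(t,\chi))$ are algebraic. There are an integer $e\geq0$ and functions $M_r\in\mathcal R$, $r\geq1$, such that
\[
p^e\,c_\iota(\cG_r(t,\chi))\equiv M_r(t,\chi)\pmod{p^r}
\]
for all admissible $(t,\chi)$ with $\fc\le r$.
\end{prop}

\begin{proof}
The normalisation removes the first fraction in \eqref{coef} and replaces $L_T$ by $Q(t,\chi)L_T$. We go through the remaining factors of one term, all of which are algebraic. Note that $\chi(l)l^{-t}=l^{-m}\xi(l)$ for $l\neq p$.

Each $F_l(B^\ast TB,\chi(l)l^{-t})$ lies in $\mathcal R$. The number $\det(T')^{\kappa-\varrho}$ is a $p$-adic unit independent of $(t,\chi)$. The product $|\det B|^{2\varrho}\omega(\det B)^{-1}\prod_{l\mid N}\widehat\phi_l(T)$ equals $\xi(q)$, for a fixed $q\in\Z_p^\times$, times a number independent of $(t,\chi)$. That number lies in a fixed finite set, because the $\widehat\one_{C_l}$ are Schwartz functions.

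The diagonal blocks of $T'$ are divisible by $p^r$, and $\det T'$ is a unit. So Lemma \ref{diff}(2) gives
\[
R_t(T')\chi^{-1}(\det\tau')\equiv\det(\tau')^{m-\kappa}\,\xi(\det\tau')^{-1}\pmod{p^{r-e_0}},
\]
where $p^{e_0}$ bounds the denominators of the finitely many functions $R_t$. The right side lies in $\mathcal R$.

It remains to see that $Q(t,\chi)L_T$ is algebraic and lies in $\mathcal R$ in Case II. Put $k=t-m$ and $\rho=\rho_T$. This character is even, its conductor $\mathfrak f$ is prime to $p$, and $\rho(p)=1$. Hence $g(\chi\rho)=\chi(\mathfrak f)g(\chi)\sqrt{\mathfrak f}$. The functional equation
\[
L(k,\chi\rho)=\frac{(-2\pi i)^kg(\chi\rho)}{2\Gamma(k)(c_\chi\mathfrak f)^k}L(1-k,\bar\chi\rho)
\]
gives
\[
Q(t,\chi)L_T=\frac{\sqrt{\mathfrak f}}2\,\xi(\mathfrak f)\prod_{l\mid N}\big(1-\rho(l)\xi(l)\big)\cdot\big(1-\bar\chi(p)p^{k-1}\big)L(1-k,\bar\chi\rho).
\]
By Kubota--Leopoldt and Iwasawa \cite[Chapters 7 and 12]{Wa}, if $\rho\ne1$ the product of the last two factors is the integral of $\xi^{-1}$ against a $\Z_p$-valued measure. If $\rho=1$ the same holds after multiplication by $1-\xi(q)$, for any $q\in\Z_p^\times$. Since $N>1$, such a factor is present. Pushing forward by $x\mapsto x^{-1}$, we obtain an element of $\mathcal R$.

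Multiplying these factors and summing over $\tau$ proves the proposition.
\end{proof}

\section{Algebraicity and the $p$-adic Measure}\label{sec6}

\begin{prop}\label{alg}
For admissible $(t,\chi)$, the number $\cL(t,\chi)$ is algebraic.
\end{prop}

\begin{proof}
We may assume $\cL(t,\chi)\ne0$. Put $\cG=\cG_r(t,\chi)$. By Proposition \ref{inner} we have $\cG h=\ell f_0$ with $\ell\neq0$, and it suffices to show that $\langle f_0,f_0\rangle\in\ell\,\Qb$. Put $F=\bar\ell^{\,-1}\cG^\ast f_0$, so that
\[
\langle h,F\rangle=\ell^{-1}\langle\cG h,f_0\rangle=\langle f_0,f_0\rangle .
\]

We claim that $F$ is algebraic. By Proposition \ref{op} it is the value at $s=0$ of the continuation of
\[
\mathsf T(\overline\Psi)U(p^2)h\,\big/\,\overline{\alpha\widetilde\Psi(\theta)} .
\]
By Lemma \ref{atp}(2), the series $\Psi$ becomes a polynomial in $p^{-2s}$ after multiplication by the element of $\mathbb T_p[p^{-2s}]$ whose transform is $\prod_j(1-\chi(p)p^{-\sigma}X_j)$. The $\Qb$-valued elements of $\mathbb T_p$ preserve the finite-dimensional $\Qb$-space of algebraic cusp forms of level $K_0(Np^2)$, and this space contains $h$. So the displayed quotient is a rational function of $p^{-2\bar s}$, defined over $\Qb$, with values in that space. This proves the claim.

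The matrix $(c_\iota(\cG))$ has finite rank and algebraic entries. Choosing a maximal independent set of its columns, we write $\cG=\sum_jF_j\otimes\overline{F_j'}$, where $F_j,F_j'\in\mathcal M$ have algebraic coefficients and the $F_j$ are linearly independent. From
\[
\ell f_0=\cG h=\sum_j\langle h,F_j'\rangle F_j
\]
we get $\langle h,F_j'\rangle\in\ell\,\Qb$. The form $F=\bar\ell^{\,-1}\sum_j\langle f_0,F_j\rangle F_j'$ lies in the $\C$-span of the $F_j'$. It has algebraic coefficients, so it lies in their $\Qb$-span. Hence $\langle f_0,f_0\rangle=\langle h,F\rangle\in\ell\,\Qb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The linear functional $\cG\mapsto\langle\cG h,f_0\rangle$ on $\mathcal M\otimes\overline{\mathcal M}$ is a finite combination of the $c_\iota$. By Proposition \ref{inner} there are therefore finitely many $z_\iota\in\C$, independent of $t,\chi$ and $r$, with
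\[
\alpha^r\cL(t,\chi)=\sum_\iota z_\iota\,c_\iota(\cG_r(t,\chi))\qquad(r\ge\max(1,\fc)).
\]
Apart from the $z_\iota$, all numbers here are algebraic. Applying a $\Qb$-linear projection $\Qb+\sum_\iota\Qb z_\iota\to\Qb$, we may assume that the $z_\iota$ are algebraic too. We now read the identity in $\C_p$.

Since $\alpha$ is a $p$-adic unit, Proposition \ref{cong} provides measures $\mu_r$ on $\Z_p^\times$, bounded uniformly in $r$, with
\[
\lim_{r\to\infty}\int_{\Z_p^\times}\chi(x)x^{m-t}\,d\mu_r=\cL(t,\chi)
\]
for every admissible $(t,\chi)$. In Case II the integrands are even, and we replace $\mu_r$ by its even part. The integrands with $t=\kappa$ span a dense subspace of the continuous functions in Case I, and of the even continuous functions in Case II. So the $\mu_r$ converge on every continuous function. The limit $\mu$ is a measure with the required integrals, and the same density gives uniqueness.
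\end{proof}

\appendix
\section{Comparison with the Printed Statement}\label{app}

Nothing here is used above. We justify the first and third of the changes listed after Theorem \ref{main}.

\subsection{The elementary factors}

Take $t=\kappa$ and $\chi\ne1$. In \cite[Theorem 1.1]{J}, the factor multiplying $L_{Np}(\kappa,f,\chi)/\alpha(c_\chi^2)$ is a constant independent of $\chi$ times
\[
c_\chi^{2n\kappa-n(n-1)}G(\chi)^{-n}\quad\text{(Case I)},\qquad c_\chi^{(2n-1)\kappa-n(n+1)}g(\chi)G(\chi)^{-n}\quad\text{(Case II)},
\]
where $G(\chi)$ is the Gauss sum of $\chi\circ\det$ on $M_2(\Z/c_\chi\Z)$. In Theorem \ref{main} the exponent of $c_\chi$ is at least $4n\kappa-O(n^2)$. Both Gauss sums are algebraic integers dividing $c_\chi^4$. So if $\kappa$ is large in terms of $n$, the ratio of the printed value to $\cL(\kappa,\chi)$ tends to infinity in $\C_p$ as $c_\chi\to\infty$.

For such $\kappa$ the Euler product converges at $\kappa$, so $\mu\neq0$. By the Weierstrass preparation theorem, $|\cL(\kappa,\chi)|_p$ is then bounded below along an infinite sequence of characters. The printed values are therefore unbounded, and no measure interpolates them. In Case I the printed factor $\Gamma_{2n}(t)$ is also infinite at $t=2n+1$ when $n\geq2$. The gamma factors of Theorem \ref{main}(2) agree with those that Liu \cite{L2} found for Siegel modular forms.

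\subsection{Level one}

If $N=1$, then $\B=M_2(\Q)$ and $f$ is a Siegel modular form of level one. Theorem \ref{main} applies after replacing $N$ by any prime $l\neq p$. It can fail for $N=1$ itself.

Take $n=2$, $\kappa=8$ and $p=11$, and let $f$ be the Ikeda lift \cite{Ik} of Ramanujan's form $\Delta$. Let $a$ be the unit root of the Hecke polynomial of $\Delta$ at $p$. By \cite[Theorem 1.3]{Ka}, $f$ has a nonzero $p$-stabilisation with $U(p)$-eigenvalue $a^2$. An eigenvector of $\mathbb T_p$ in the module it generates is a form $f_0$ as in Section \ref{stab}, with $\alpha=a^4$. For even $\chi\neq1$, Ikeda's factorisation of the standard $L$-function gives
\[
\langle f_0,f_0\rangle\,\cL(8,\chi)=\gamma(4,\chi)L(4,\chi)\prod_{k=8}^{11}a^{-\fc}\gamma(k,\chi)L(k,\Delta,\chi).
\]
Up to constants, the first factor is the value at $\xi^{-1}$ of the Kubota--Leopoldt zeta function, which has a pole at $\xi=1$. The other four are the values at $\xi^{-1}x^{k-5}$ of the $p$-adic $L$-function of $\Delta$ \cite{MTT}. At $\xi=1$ these are nonzero multiples of
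\[
(1-p^{j-1}/a)(1-p^{11-j}/a)\,L(j,\Delta),\qquad j=4,5,6,7.
\]
None of them vanishes, since $|a|=p^{11/2}$ and these periods of $\Delta$ are nonzero \cite{Ma}. So the product has a pole at $\xi=1$. The transform of an interpolating measure would agree with it at infinitely many points of the same disc, hence everywhere on that disc by Weierstrass preparation. No such measure exists.

\end{document}
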